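# Sharp Thresholds for the Oracle Rule in Partially Linear Models for Massive Heterogeneous Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of size $N$ is spread over $s$ sub-populations that share a nonparametric component but have different linear components. Zhao, Cheng and Liu (2016) estimate the shared component by averaging kernel ridge estimators, and give sufficient conditions on $s$ for this average to behave like an oracle. We determine the correct range of $s$, with no logarithmic gap. For eigenvalues of order $\ell^{-2\nu}$, the average is minimax optimal if and only if $s=O(N^{2\nu/(2\nu+1)})$, and it is asymptotically equivalent to the oracle if and only if $s=o(N^{2\nu/(2\nu+1)})$. For a general regular spectrum we find the exact order of the largest $s$ that is admissible for all kernels with bounded eigenfunctions. The plug-in estimator of a linear component is shown to reach parametric efficiency as soon as $s\to\infty$. The results also sharpen the known theory of divide-and-conquer kernel ridge regression with random design. They rest on a dimension-free bound for the expected inverse of a regularized sample covariance operator.

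**1. Introduction.** Suppose that each of $s$ independent sub-populations supplies $n$ observations, so that $N=ns$, and that in the $j$th of them

$$Y=X^T\beta_0^{(j)}+f_0(Z)+\varepsilon. \tag{1.1}$$

The commonality $f_0$ belongs to a reproducing kernel Hilbert space (RKHS) $\mathcal H$, and the heterogeneity parameters $\beta_0^{(j)}\in\mathbb R^p$ are arbitrary. Zhao, Cheng and Liu (2016), hereafter ZCL, fit (1.1) by kernel ridge regression (KRR) within each sub-population and average the estimates of $f_0$. Their main result is an "oracle rule": if $s$ grows slowly enough, the average $\bar f$ has the rate and limit law of the estimator $\widehat f_{or}$ that knows every $\beta_0^{(j)}$. They point out that their conditions on $s$ are only sufficient.

Later work on (1.1) has treated additive and high-dimensional variants (Wang et al., 2017; Lian, Zhao and Lv, 2019). The largest admissible $s$ has been studied mainly in the homogeneous case $p=0$. For eigenvalues $\mu_\ell\asymp\ell^{-2\nu}$ and bounded eigenfunctions, Zhang, Duchi and Wainwright (2015) allow $s\lesssim N^{(2\nu-1)/(2\nu+1)}/\log N$. Lin and Cevher (2020) obtain a smaller range for $f_0\in\mathcal H$, with no condition on the eigenfunctions. Two papers are closest to ours. Shang and Cheng (2017) found the sharp threshold $N^{2\nu/(2\nu+1)}$ for periodic univariate splines on an equally spaced design. Liu, Shang and Cheng (2018) reached $s=o(N^{2\nu/(2\nu+1)}/\log N)$ for univariate splines with random design, and a polynomially smaller range for thin-plate splines.

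We obtain matching upper and lower bounds for random designs and general kernels, directly in the heterogeneous model. The table gives the order of the largest $s$ for which $\bar f$ is minimax optimal.

| Eigenvalues | Sufficient in ZCL | Sharp threshold |
|---|---|---|
| finite rank | $N/\log^5N$ | $N/\log N$ |
| $\exp(-\alpha\ell^\gamma)$ | $N/(\log N)^{5+3/\gamma}$ | $N/(\log N)^{1+1/\gamma}$ |
| $\ell^{-2\nu}$ | $N^{(2\nu-1)^2/(4\nu^2+2\nu)}/\log^4N$ | $N^{2\nu/(2\nu+1)}$ |

In the last row the threshold is necessary for every kernel. In the first two it is necessary for some kernel with bounded eigenfunctions, so it cannot be improved under the assumptions of ZCL. A particular kernel in these two classes may allow more, and we do not determine such kernel-specific thresholds. Our results for $\bar f$ require neither sub-Gaussian errors nor smoothness of $\mathbb E[X\mid Z]$, both of which ZCL assume.

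The main technical obstacle is that, near the threshold, the local sample covariance operators need not be close to their mean in operator norm. We therefore bound the *expectation* of the inverse (Lemma 3.1), which is the "inversion bias" of Dereziński et al. (2021). Mourtada and Rosasco (2022) proved a log-free trace bound of this kind that is effective when $n\gtrsim1/\lambda$, where $\lambda$ is the penalty. We need an operator bound for much smaller $n$. Our proof borrows the multilevel Monte Carlo idea of Wasilkowski and Woźniakowski (2007) and Krieg (2019). In place of a fresh sample at each level we use degenerate $U$-statistics, which are familiar from higher-order influence functions (Robins et al., 2008). Every level can then use the whole sample.

Section 2 sets up the function spaces and Section 3 states the general results. Section 4 works out the three classes of kernels, and Section 5 treats homogeneous data. All proofs are in Section 6.

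**Notation.** We write $\preceq$ for the order on self-adjoint operators, $\|\cdot\|_2$ for the Euclidean norm, and $\|\cdot\|_n$ for the empirical $L_2$ norm in one sub-population. The positive constants $c,C,C_0$ depend only on $p,\sigma,\mu_1$, the least eigenvalue of $\Omega$, and the constants in the assumptions in force. In limit statements $N\to\infty$, while the kernel and the law of $(X,Z,\varepsilon)$ stay fixed. Results of ZCL are numbered as in the arXiv version.

**2. Preliminaries.** Let $\mathcal H$ be a separable RKHS with a bounded measurable kernel $K$, embedded injectively in $L_2=L_2(\mathbb P_Z)$. The operator $T=\mathbb E[K_Z\otimes K_Z]$ has summable eigenvalues $\mu_1\ge\mu_2\ge\cdots$ and eigenfunctions $\phi_\ell$ that are orthonormal in $L_2$. The functions $e_\ell=\mu_\ell^{1/2}\phi_\ell$ form an orthonormal basis of $\mathcal H$. If $K$ has finite rank, we set $\mu_\ell=0$ beyond the rank and omit those indices from sums.

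The inner product $\langle f,g\rangle_{\mathcal C}=\langle f,g\rangle_{L_2}+\lambda\langle f,g\rangle_{\mathcal H}$ has reproducing kernel $\widetilde K_z=\sum_\ell\phi_\ell(z)\phi_\ell/(1+\lambda/\mu_\ell)$. Let $W_\lambda=\lambda(T+\lambda)^{-1}$. We use three notions of dimension:

$$d(\lambda)=\sum_\ell\frac1{1+\lambda/\mu_\ell},\qquad d_\infty(\lambda)=\sup_z\sup_{f\ne0}\frac{f(z)^2}{\|f\|_{\mathcal C}^2},\qquad D(\lambda)=\sup_{k\ge0}\,(k+1)\,d_\infty(2^k\lambda).$$

The last of these governs the threshold. All three are nonincreasing, and $d\le d_\infty\le D$. Since $d_\infty(\lambda/2)\le2d_\infty(\lambda)$ and $d(t)\ge1/2$ for $t\le\mu_1$, we have

$$D(\lambda/2)\le2D(\lambda),\qquad 2D(\lambda)\ge\max\{1,\log_2(\mu_1/\lambda)\}\quad(\lambda\le\mu_1). \tag{2.1}$$

Put $b_\ell=\mathbb E[X\phi_\ell(Z)]$ and

$$B=\sum_\ell b_\ell\phi_\ell,\qquad A=\sum_\ell\frac{b_\ell\phi_\ell}{1+\lambda/\mu_\ell}.$$

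Thus $B$ is the projection of $\mathbb E[X\mid Z]$ on the $L_2$ closure of $\mathcal H$, and $\langle A,f\rangle_{\mathcal C}=\mathbb E[Xf(Z)]$. Define

$$\Sigma=\mathbb E[XX^T],\qquad\Omega=\mathbb E[(X-B)(X-B)^T],\qquad\Omega_\lambda=\Omega+\sum_\ell\frac{\lambda\,b_\ell b_\ell^T}{\lambda+\mu_\ell}.$$

We follow ZCL in identifying $m=(\beta,f)\in\mathcal A=\mathbb R^p\times\mathcal H$ with the function $m(u)=x^T\beta+f(z)$ of $u=(x,z)$, and in using the norm $\|m\|_{\mathcal A}^2=\|m\|_{L_2}^2+\lambda\|f\|_{\mathcal H}^2$. Its inner product is

$$\langle m,\widetilde m\rangle_{\mathcal A}=\widetilde\beta^T\big(\Sigma\beta+\langle A,f\rangle_{\mathcal C}\big)+\langle A^T\beta+f,\widetilde f\rangle_{\mathcal C}.$$

Define $R_u=(L_u,N_u)$ and $P_\lambda m=(L_\lambda f,N_\lambda f)$ by $\langle R_u,\widetilde m\rangle_{\mathcal A}=\widetilde m(u)$ and $\langle P_\lambda m,\widetilde m\rangle_{\mathcal A}=\lambda\langle f,\widetilde f\rangle_{\mathcal H}$. Matching the coefficients of $\widetilde\beta$ gives

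$$\Sigma L_u+\langle A,N_u\rangle_{\mathcal C}=x,\qquad\Sigma L_\lambda f+\langle A,N_\lambda f\rangle_{\mathcal C}=0. \tag{2.2}$$

Matching those of $\widetilde f$ as well gives Proposition 2.3 of ZCL:

$$\begin{aligned}L_u&=\Omega_\lambda^{-1}(x-A(z)),&N_u&=\widetilde K_z-A^TL_u,\\ L_\lambda f&=-\Omega_\lambda^{-1}\langle B,W_\lambda f\rangle_{L_2},&N_\lambda f&=W_\lambda f-A^TL_\lambda f.\end{aligned} \tag{2.3}$$

**3. Heterogeneous Data: Aggregation of Commonality.**

3.1. *Method and assumptions.* Let $S_j$ index the $j$th sub-population, and let $U_i=(X_i,Z_i)$. The estimators are

$$(\widehat\beta^{(j)},\widehat f^{(j)})\in\operatorname*{argmin}_{(\beta,f)\in\mathcal A}\Big\{\frac1n\sum_{i\in S_j}(Y_i-X_i^T\beta-f(Z_i))^2+\lambda\|f\|_{\mathcal H}^2\Big\},\qquad\bar f=\frac1s\sum_{j=1}^s\widehat f^{(j)}.$$

The component $\widehat f^{(j)}$ is always unique, and the error $\bar f-f_0$ does not depend on the $\beta_0^{(j)}$. The oracle $\widehat f_{or}$ is the KRR estimator, with the same $\lambda$, computed from all $N$ responses $Y_i-X_i^T\beta_0^{(j)}$, $i\in S_j$.

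**Assumption 3.1** (Regularity)**.** The $U_i$ are i.i.d., $\|X\|_2\le c_x$, $K(z,z)\le c_K$, and $\Omega$ is positive definite. The errors are i.i.d. and independent of the $U_i$, with mean zero and variance $\sigma^2\in(0,\infty)$.

**Assumption 3.2** (Leverage)**.** $d_\infty(t)\le c_d\,d(t)$ for all $t>0$.

**Assumption 3.3** (Regular spectrum)**.** $\sum_{\ell\ge k}\mu_\ell\le c_\mu k\mu_k$ for all $k$.

Assumption 3.1 is in force throughout, and $p=0$ is allowed. The bound $\sup_\ell\|\phi_\ell\|_{\sup}\le c_\phi$ used by ZCL implies Assumption 3.2 with $c_d=c_\phi^2$. Assumption 3.3 is the tail condition of Liu, Shang and Cheng (2018). It holds for all three classes in the table, and we use it only to express rates in terms of the eigenvalues.

The following lemma drives all of the upper bounds.

**Lemma 3.1.** Let $x,x_1,\dots,x_n$ be i.i.d. bounded random vectors in a separable Hilbert space. Put $S=\mathbb E[x\otimes x]$ and $S_n=n^{-1}\sum_ix_i\otimes x_i$. Let $\lambda>0$, and suppose that $\langle x,(S+2^k\lambda)^{-1}x\rangle\le\kappa_k$ almost surely for each $k\ge1$. If $n\ge4$ and $n\ge8\sup_kk\kappa_k$, then

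$$\mathbb E(S_n+\lambda)^{-1}\preceq\Big(1+\frac{8\kappa_1}n\Big)(S+\lambda)^{-1}.$$

3.2. *Non-asymptotic bounds for the mean-squared error.* Write

$$\delta=d_\infty(\lambda)/n,\qquad\eta=\sigma^2\delta+\lambda d_\infty(\lambda)\|f_0\|_{\mathcal H}^2,$$

and define two remainders by

$$\bar f-f_0=\frac1N\sum_{i=1}^NN_{U_i}\varepsilon_i-N_\lambda f_0+Rem_f,\qquad\widehat\beta^{(j)}-\beta_0^{(j)}=\frac1n\sum_{i\in S_j}L_{U_i}\varepsilon_i-L_\lambda f_0+Rem_\beta^{(j)}.$$

**Theorem 3.2.** There is a constant $C_0$ with the following property. If $\lambda\le\mu_1$ and $n\ge C_0D(\lambda)$, then for all $s\ge1$ and $g\in\mathcal H$,

$$\|\mathbb E\,Rem_f\|_{\mathcal C}\le C\delta\|W_\lambda f_0\|_{\mathcal C},\qquad\operatorname{Var}\langle g,Rem_f\rangle_{\mathcal C}\le C\eta\|g\|_{\mathcal C}^2/N, \tag{3.1}$$

$$\mathbb E\|\bar f-f_0\|_{L_2}^2\le C\Big\{(\sigma^2+\|f_0\|_{\mathcal H}^2)\frac{d(\lambda)}N+\|W_\lambda f_0\|_{\mathcal C}^2\Big\}. \tag{3.2}$$

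Moreover, $\mathbb E[\|Rem_\beta^{(j)}\|_2^2\,1_{\mathcal E_j}]\le C\eta/n$ for an event $\mathcal E_j$ of probability at least $1-Ce^{-cn}$.

Since $\|W_\lambda f_0\|_{\mathcal C}^2\le\lambda\|f_0\|_{\mathcal H}^2$, the bound (3.2) is of order $d(\lambda)/N+\lambda$. To show that the condition on $n$ is the right one, define

$$\mathcal R(\lambda)=\sup_{\|f_0\|_{\mathcal H}\le1}\mathbb E\|\bar f-f_0\|_{L_2}^2,\qquad r_N=\max_k\min\{\mu_k,k/N\},\qquad\rho_n(a)=\max_k\mu_ke^{-an/k}.$$

Here $r_N$ is the usual minimax rate over the unit ball of $\mathcal H$.

**Theorem 3.3.** The following hold for all $n,s\ge1$.

(i) For every kernel, $\inf_\lambda\mathcal R(\lambda)\ge c(r_N+\mu_{2n})$.

(ii) Under Assumptions 3.2 and 3.3, $\inf_\lambda\mathcal R(\lambda)\le C\{r_N+\rho_n(c)\}$.

(iii) For every nonzero, nonincreasing, summable sequence $(\mu_\ell)$ there are a law $\mathbb P_Z$ and a kernel with these eigenvalues such that $\sup_\ell\|\phi_\ell\|_{\sup}\le\sqrt2$ and $\inf_\lambda\mathcal R(\lambda)\ge c\{r_N+\rho_n(3)\}$.

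**Corollary 3.4.** Under Assumptions 3.2 and 3.3, the quantity $s^*=N/D(r_N)$ satisfies

$$s^*\asymp\frac N{\max_{k:\,\mu_k\ge r_N}k\{1+\log(\mu_k/r_N)\}}.$$

If $s\le s^*/C_0$, then $\mathcal R(2r_N)=O(r_N)$. If $s/s^*\to\infty$, then $\inf_\lambda\mathcal R(\lambda)/r_N\to\infty$ for the kernel in Theorem 3.3(iii).

3.3. *Equivalence with the oracle and joint asymptotic distribution.* Two estimators can share a rate without being close to each other. The next theorem compares $\bar f$ with $\widehat f_{or}$ directly.

**Theorem 3.5.** Suppose that $K$ has infinite rank and satisfies Assumption 3.2. Let $\lambda\to0$, $n\ge C_0D(\lambda)$ and $n/d(\lambda)\to\infty$. Then, uniformly over $\|f_0\|_{\mathcal H}\le1$,

$$\mathbb E\|\bar f-\widehat f_{or}\|_{L_2}^2=o\Big(\frac{d(\lambda)}N+\lambda\Big),\qquad\sup_z\mathbb E|\bar f(z)-\widehat f_{or}(z)|^2=o\Big(\frac{d(\lambda)}N+\lambda d(\lambda)\Big).$$

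**Theorem 3.6.** Assume the conditions of Theorem 3.5 and fix $f_0\in\mathcal H$. Suppose that $\|\widetilde K_{z_0}\|_{L_2}^2/d(\lambda)\to\sigma_{z_0}^2$ and

$$\sqrt N\,\frac{d(\lambda)}n\,\|W_\lambda f_0\|_{\mathcal C}\to0. \tag{3.3}$$

Then, whether or not $s$ diverges,

$$\begin{pmatrix}\sqrt n\,(\widehat\beta^{(j)}-\beta_0^{(j)}+L_\lambda f_0)\\ \sqrt{N/d(\lambda)}\,\{\bar f(z_0)-f_0(z_0)+N_\lambda f_0(z_0)\}\end{pmatrix}\rightsquigarrow N\left(0,\ \sigma^2\begin{pmatrix}\Omega^{-1}&0\\0&\sigma_{z_0}^2\end{pmatrix}\right).$$

Under the undersmoothing condition $N\|W_\lambda f_0\|_{\mathcal C}^2\to0$, (3.3) is automatic and both bias terms can be dropped. This is the case for every $f_0\in\mathcal H$ if $\lambda=o(1/N)$. It is also the case for $\lambda=o(N^{-1/2})$ if $\sum_\ell\langle f_0,\phi_\ell\rangle_{L_2}^2/\mu_\ell^2<\infty$.

**Remark 3.1.** Theorem 3.4 of ZCL contains no condition like (3.3), because its proof treats the local remainders as centered. They are not centered in general, and some such condition is needed.

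For example, let $K=\phi\otimes\phi$, where $\phi$ is bounded, $\mathbb E\phi^2=1$, $\operatorname{Var}(\phi^2)>0$ and $\phi(z_0)\ne0$. Let $X$ be centered and independent of $Z$. Take $f_0=\phi$ and $n\asymp\lambda^{-1}\asymp N^{1/10}$. The conditions (3.12) and (3.13) of ZCL hold. However, (6.8) and (6.10) below show that the mean of $\bar f(z_0)-f_0(z_0)+N_\lambda f_0(z_0)$ has modulus at least $c\lambda/n\asymp N^{-1/5}$. Its variance is $O(1/N)$ by Theorem 3.2, so there is no limit law on the $\sqrt N$ scale.

3.4. *Efficiency boosting.* Let $\check\beta^{(j)}$ be the least squares coefficient of $Y_i-\bar f(Z_i)$ on $X_i$ over $i\in S_j$. ZCL prove that it has the parametric limit law when $s\gg d(\lambda)^2\log^4N$, subject to upper bounds on $s$. The next result gives the limit for bounded as well as diverging $s$.

**Theorem 3.7.** Suppose that Assumption 3.2 holds and fix $f_0\in\mathcal H$. Let $\lambda\to0$, $n\ge C_0D(\lambda)$, $d(\lambda)/N\to0$ and $\sqrt nL_\lambda f_0\to0$. If $1/s\to\tau\in[0,1]$, then

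$$\sqrt n\,(\check\beta^{(j)}-\beta_0^{(j)})\rightsquigarrow N\big(0,\ \sigma^2\{\Sigma^{-1}+\tau(\Omega^{-1}-\Sigma^{-1})\}\big).$$

Unless $B=0$, the parametric covariance $\sigma^2\Sigma^{-1}$ is therefore attained if and only if $s\to\infty$. By Lemma 6.1(b), the condition $\sqrt nL_\lambda f_0\to0$ holds if $n\lambda=O(1)$. It also holds if $n\lambda^2\to0$ and the coordinates of $B$ lie in $\mathcal H$.

**4. Examples.** Assumption 3.2 is in force in this section.

4.1. *Finite rank kernels.* Here $r_N\asymp1/N$, and Corollary 3.4 gives $s^*\asymp N/\log N$. For $p=0$, the sufficiency of this order is already in Zhang, Duchi and Wainwright (2015).

4.2. *Exponentially decaying kernels.* Let $\mu_\ell\asymp\exp(-\alpha\ell^\gamma)$ with $\alpha,\gamma>0$. Then $r_N\asymp(\log N)^{1/\gamma}/N$ and $s^*\asymp N/(\log N)^{1+1/\gamma}$. With $\lambda=2r_N$, the condition $s\le s^*/C_0$ already implies $n/d(\lambda)\to\infty$. Thus $\bar f$ is equivalent to the oracle throughout this range, by Theorem 3.5. By Theorem 3.3(i), no kernel in this class allows $s$ of larger order than $N/(\log N)^{1/\gamma}$.

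4.3. *Polynomially decaying kernels.* Let $\mu_\ell\asymp\ell^{-2\nu}$ with $\nu>1/2$. Then $D(\lambda)\asymp d(\lambda)\asymp\lambda^{-1/(2\nu)}$ for $\lambda\le\mu_1$, and the conditions become necessary and sufficient for each individual kernel.

**Theorem 4.1.** The following hold, with all suprema over $f_0$ taken on the unit ball of $\mathcal H$.

(i) For all $n,s\ge1$,

$$\inf_\lambda\mathcal R(\lambda)\asymp N^{-2\nu/(2\nu+1)}+n^{-2\nu}.$$

Hence the minimax rate is attainable if and only if $s=O(N^{2\nu/(2\nu+1)})$.

(ii) If $\lambda\asymp N^{-2\nu/(2\nu+1)}$, then

$$\sup_{f_0}\mathbb E\|\bar f-\widehat f_{or}\|_{L_2}^2=o(N^{-2\nu/(2\nu+1)})\iff s=o(N^{2\nu/(2\nu+1)}).$$

(iii) If $\lambda\asymp1/N$, which balances the worst pointwise squared bias against the variance, then

$$\sup_{f_0}\sup_z\mathbb E|\bar f(z)-\widehat f_{or}(z)|^2=o(d(\lambda)/N)\iff s=o(N^{1-1/(2\nu)}).$$

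For $\nu=2$, part (i) raises the exponent of ZCL from $9/20$ to $4/5$.

Efficiency boosting needs no upper bound on $s$ beyond $n\to\infty$. Indeed, suppose that the coordinates of $B$ lie in $\mathcal H$, as in ZCL. Then $\lambda=C_1(N^{-2\nu/(2\nu+1)}+n^{-2\nu})$ satisfies all the conditions of Theorem 3.7 once $C_1$ is large.

**5. Application to Homogeneous Data: Divide-and-Conquer Approach.** When $p=0$, the estimator $\bar f$ is divide-and-conquer KRR, and the results above apply unchanged.

As an example, let $\mathcal H$ be the Sobolev space of integer order $\nu_0>q/2$ on $[0,1]^q$, with any equivalent Hilbert norm. Let $Z$ have a density bounded away from zero and infinity. Then $\mu_\ell\asymp\ell^{-2\nu_0/q}$ (Birman and Solomjak, 1967). With $\theta=q/(2\nu_0)$, the Gagliardo–Nirenberg inequality gives

$$\|f\|_{\sup}^2\le C\|f\|_{L_2}^{2-2\theta}\|f\|_{\mathcal H}^{2\theta}\le Ct^{-\theta}\big(\|f\|_{L_2}^2+t\|f\|_{\mathcal H}^2\big).$$

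This verifies Assumption 3.2 for $t\le\mu_1$. For $t>\mu_1$ it follows from $d_\infty(t)\le c_K/t$ and $d(t)\ge\mu_1/(2t)$. No bound on the eigenfunctions is needed.

The sharp number of splits is therefore of order $N^{2\nu_0/(2\nu_0+q)}$ in every dimension. For $q=1$ this is the fixed-design threshold of Shang and Cheng (2017), without the logarithmic loss of Liu, Shang and Cheng (2018). For $q=2$ it is $N^{\nu_0/(\nu_0+1)}$, while their thin-plate bound is $N^{(\nu_0-1)^2/(\nu_0^2+\nu_0)}/\log N$. In these comparisons, note that we penalize a norm, whereas classical splines penalize a seminorm.

**6. Proofs of Main Results.**

6.1. *Proof of Lemma 3.1.* Put $t_k=2^k\lambda$, $G_k=(S+t_k)^{-1}$ and $\|h\|_{(k)}^2=\langle h,G_kh\rangle$. Fix a vector $g$. If

$$g=r+\frac1n\sum_{i=1}^na_ix_i,$$

then Cauchy–Schwarz gives $\langle g,h\rangle^2\le(\|r\|^2/\lambda+n^{-1}\sum_ia_i^2)\langle h,(S_n+\lambda)h\rangle$ for every $h$. Hence

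$$\langle g,(S_n+\lambda)^{-1}g\rangle\le\frac{\|r\|^2}\lambda+\frac1n\sum_{i=1}^na_i^2. \tag{6.1}$$

We construct a representation for which the right side has small expectation.

*Step 1: the $U$-statistics.* Let $V_k(x)=(S-x\otimes x)G_{k-1}$ for $k\ge1$. For fixed $h$, the vector $V_k(x)h$ is centered, and

$$\mathbb E\|V_k(x)h\|_{(k)}^2\le\mathbb E\big[\langle x,G_{k-1}h\rangle^2\|x\|_{(k)}^2\big]\le\kappa_k\|h\|_{(k-1)}^2. \tag{6.2}$$

Let $u_k$ be the average of

$$V_k(x_{i_k})\cdots V_1(x_{i_1})g$$

over all ordered $k$-tuples of distinct indices, with $u_0=g$. Let $u_k^{(i)}$ be the same average over tuples that avoid $i$. By symmetry, $u_k=n^{-1}\sum_iu_k^{(i)}$ for $k<n$.

Two such products with different index sets are orthogonal in expectation under any bounded bilinear form. To see this, integrate out an index that occurs in only one of them. Now group the tuples by index set, apply convexity within each group, and iterate (6.2). This gives

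$$\mathbb E\|u_k^{(i)}\|_{(k)}^2\le\binom{n-1}k^{-1}\kappa_1\cdots\kappa_k\,\|g\|_{(0)}^2. \tag{6.3}$$

*Step 2: the representation.* For $k<n$ we have $u_{k+1}=n^{-1}\sum_iV_{k+1}(x_i)u_k^{(i)}$. Since $SG_k=I-t_kG_k$, it follows that

$$u_k-u_{k+1}=t_kG_ku_k+\frac1n\sum_{i=1}^n\langle x_i,G_ku_k^{(i)}\rangle x_i.$$

Let $J\ge1$ be the least integer with $t_J\ge\|S\|$. If $J\ge2$, then $\kappa_{J-1}\ge\operatorname{tr}(SG_{J-1})\ge1/2$, so the hypothesis gives $J-1\le n/4$. In all cases $J\le n/2$. Summing over $0\le k<J$ gives the required representation, with

$$r=\sum_{k<J}t_kG_ku_k+u_J,\qquad a_i=\sum_{k<J}\langle x_i,G_ku_k^{(i)}\rangle.$$

*Step 3: its expected cost.* By Step 1, the terms in each of these two sums are orthogonal in expectation. By convexity, replacing $u_k$ by $u_k^{(1)}$ can only increase the expectation of a nonnegative quadratic form. Also, $x_i$ is independent of $u_k^{(i)}$. The contribution of level $k<J$ to the expectation of (6.1) is thus at most

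$$\mathbb E\big\langle G_ku_k^{(1)},(2^kt_k+S)G_ku_k^{(1)}\big\rangle\le2^k\,\mathbb E\|u_k^{(1)}\|_{(k)}^2.$$

The term $u_J$ contributes at most $2^{J+1}\mathbb E\|u_J^{(1)}\|_{(J)}^2$, because $S+t_J\preceq2t_J$. By (6.3), the total is at most

$$\Big(1+\sum_{k=1}^{J-1}\pi_k+2\pi_J\Big)\|g\|_{(0)}^2,\qquad\pi_k=\prod_{i=1}^k\frac{2i\kappa_i}{n-i}.$$

For $i\le J$, the $i$th factor is at most $4i\kappa_i/n\le1/2$. Hence $\pi_k\le2^{1-k}\cdot4\kappa_1/n$, and the bracket is at most $1+8\kappa_1/n$. □

6.2. *Elementary bounds.* The identity $\|m\|_{L_2}^2=\beta^T\Omega\beta+\|f+B^T\beta\|_{L_2}^2$ gives

$$\|m\|_{L_2}^2\asymp\|\beta\|_2^2+\|f\|_{L_2}^2,\qquad\|m\|_{\mathcal A}^2\asymp\|\beta\|_2^2+\|f\|_{\mathcal C}^2, \tag{6.4}$$

uniformly in $\lambda$. From now on $d$ and $d_\infty$ stand for $d(\lambda)$ and $d_\infty(\lambda)$.

**Lemma 6.1.** Let $\lambda\le\mu_1$ and $m_0=(\beta_0,f_0)$.

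(a) $\|P_\lambda m_0\|_{\mathcal A}+\|L_\lambda f_0\|_2+\|N_\lambda f_0\|_{\mathcal C}\le C\|W_\lambda f_0\|_{\mathcal C}\le C\lambda^{1/2}\|f_0\|_{\mathcal H}$.

(b) $\|L_\lambda f_0\|_2\le C\zeta(\lambda)\lambda^{1/2}\|f_0\|_{\mathcal H}$, where $\zeta(\lambda)\to0$ as $\lambda\to0$. If the coordinates of $B$ lie in $\mathcal H$, then $\zeta(\lambda)=O(\lambda^{1/2})$.

(c) $\|L_u\|_2^2+\|N_u\|_{\sup}\le Cd_\infty$ and $\mathbb E\|L_U\|_2^2\le C$. As $\lambda\to0$, $L_U\to\Omega^{-1}(X-B)$ in mean square.

(d) As $\lambda\to0$, $\lambda d\to0$. If $K$ has infinite rank, then $d\to\infty$ and $\sup_z\|A(z)\|_2^2=o(d_\infty)$.

PROOF. We have $\Omega_\lambda\succeq\Omega$ and $\sum_k\|A_k\|_{\mathcal C}^2\le\sum_\ell\|b_\ell\|_2^2\le c_x^2$. As $\lambda\to0$, $A\to B$ in $L_2$ and $\Omega_\lambda\to\Omega$. Parts (a) and (c) now follow from (2.3), (6.4) and $\|f\|_{\sup}^2\le d_\infty\|f\|_{\mathcal C}^2$.

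For (b), apply Cauchy–Schwarz to the expansion of $\langle B,W_\lambda f_0\rangle_{L_2}$. This gives the bound with

$$\zeta(\lambda)^2=\sum_\ell\|b_\ell\|_2^2\frac{\lambda\mu_\ell}{(\lambda+\mu_\ell)^2}.$$

The series tends to zero by dominated convergence, and it is at most $\lambda\sum_\ell\|b_\ell\|_2^2/\mu_\ell$.

The claims about $d$ in (d) follow by dominated and monotone convergence. Finally, for every $M$,

$$\|A(z)\|_2\le\sum_{\ell\le M}\|b_\ell\|_2(c_K/\mu_\ell)^{1/2}+d_\infty^{1/2}\Big(\sum_{\ell>M}\|b_\ell\|_2^2\Big)^{1/2}.$$

Let $\lambda\to0$ and then $M\to\infty$. □

6.3. *Proof of Theorem 3.2.* Work first in one sub-population and drop the index $j$. Define

$$H_n=\frac1n\sum_iR_{U_i}\otimes R_{U_i}+P_\lambda,\qquad q_n(m)=\langle m,H_nm\rangle_{\mathcal A}=\|m\|_n^2+\lambda\|f\|_{\mathcal H}^2.$$

Then $\mathbb EH_n=I$. The operator $H_n$ is a finite-rank perturbation of an invertible operator, so its range is closed. Its null space is $\{(\beta,0):X_i^T\beta=0\text{ for all }i\}$. Let $H_n^+$ be its pseudo-inverse.

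Let $\mathcal V$ be the orthogonal complement of $\mathbb R^p\times\{0\}$ in $\mathcal A$. Its elements represent the functionals that depend on $f$ alone. It lies in the range of $H_n$ and contains $P_\lambda m_0$.

Let $\widehat\Sigma=n^{-1}\sum_iX_iX_i^T$ and $\mathcal E=\{\widehat\Sigma\succeq\Sigma/2\}$. On $\mathcal E$, $H_n$ is invertible. Hoeffding's inequality, applied to each entry of $\widehat\Sigma$, gives $\mathbb P(\mathcal E^c)\le Ce^{-cn}$.

*Step 1: the expected inverse.* We claim that

$$\begin{aligned}\mathbb E[\langle v,H_n^+v\rangle_{\mathcal A}1_{\mathcal E}]&\le(1+C\delta)\|v\|_{\mathcal A}^2&&(v\in\mathcal A),\\ \mathbb E\langle v,H_n^+v\rangle_{\mathcal A}&\le(1+C\delta)\|v\|_{\mathcal A}^2&&(v\in\mathcal V).\end{aligned} \tag{6.5}$$

For a nonnegative quadratic form $q$, put $q^*(v)=\sup_m\{2\langle v,m\rangle_{\mathcal A}-q(m)\}$. On the range of $H_n$ we have $q_n^*(v)=\langle v,H_n^+v\rangle_{\mathcal A}$.

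Give $\mathbb R^p\times\mathcal H$ the auxiliary norm $|m|^2=\|\beta\|_2^2/n+\|f\|_{\mathcal H}^2$. We apply Lemma 3.1 to the vectors that represent $m\mapsto m(U_i)$ in this norm. By (6.4),

$$\sup_{u,m}\frac{m(u)^2}{\|m\|_{L_2}^2+2^k\lambda|m|^2}\le C\Big\{\frac1{1+2^k\lambda/n}+d_\infty(2^k\lambda)\Big\}=:\kappa_k.$$

Thus $\kappa_1\le Cd_\infty$, and (2.1) gives $\sup_kk\kappa_k\le C\{D(\lambda)+\log n\}$. Since $n\ge C_0D(\lambda)\ge C_0/2$, the lemma applies when $C_0$ is large.

Let $\widetilde q_n(m)=\|m\|_n^2+\lambda|m|^2$. Its expectation dominates $\|m\|_{\mathcal A}^2$, so the lemma yields

$$\mathbb E\,\widetilde q_n^*(v)\le(1+C\delta)\|v\|_{\mathcal A}^2.$$

On $\mathcal E$,

$$\|\beta\|_2^2\le C\|X^T\beta\|_n^2\le C(\|m\|_n^2+\|f\|_{\mathcal H}^2).$$

Hence $\widetilde q_n\le(1+C/n)q_n$, and so $q_n^*\le(1+C/n)\widetilde q_n^*$. As $1/n\le2\delta$, this proves the first line of (6.5).

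For $v\in\mathcal V$ we have $|\langle v,m\rangle_{\mathcal A}|\le\|v\|_{\mathcal A}\|f\|_{\mathcal C}\le(2\mu_1)^{1/2}\|v\|_{\mathcal A}\|f\|_{\mathcal H}$. Therefore $q_n^*(v)\le2\mu_1\|v\|_{\mathcal A}^2/\lambda$ for every design. By (2.1), $\mathbb P(\mathcal E^c)\mu_1/\lambda\le Ce^{-cn}4^{D(\lambda)}\le C/n$ when $C_0$ is large. This proves the second line.

*Step 2: the local remainder.* Put $\xi=n^{-1}\sum_iR_{U_i}\varepsilon_i$ and $Rem=\widehat m-m_0-\xi+P_\lambda m_0$. The normal equations read $H_n(\widehat m-m_0)=\xi-P_\lambda m_0$. Let $v$ lie in the range of $H_n$, and put $w=H_n^+v-v$, with function component $w_f$. Then

$$\langle v,Rem\rangle_{\mathcal A}=\langle w,\xi-P_\lambda m_0\rangle_{\mathcal A}=\frac1n\sum_iw(U_i)\varepsilon_i-\lambda\langle w_f,f_0\rangle_{\mathcal H}. \tag{6.6}$$

Given the design, the second moment of (6.6) is at most $(\sigma^2/n+\lambda\|f_0\|_{\mathcal H}^2)\,q_n(w)$. Moreover,

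$$q_n(w)=\langle v,H_n^+v\rangle_{\mathcal A}-2\|v\|_{\mathcal A}^2+q_n(v),\qquad\mathbb Eq_n(v)=\|v\|_{\mathcal A}^2. \tag{6.7}$$

For $v\in\mathcal V$, (6.5) now gives $\mathbb Eq_n(w)\le C\delta\|v\|_{\mathcal A}^2$. Hence

$$\mathbb E\langle v,Rem\rangle_{\mathcal A}^2\le C\eta\|v\|_{\mathcal A}^2/n.$$

For general $v$, we get $\mathbb E[q_n(w)1_{\mathcal E}]\le\{C\delta+2\mathbb P(\mathcal E^c)\}\|v\|_{\mathcal A}^2\le C\delta\|v\|_{\mathcal A}^2$. Applying this to the coordinates of $\beta$, whose representers are bounded by (6.4), proves the claim about $Rem_\beta^{(j)}$.

For the mean, consider the symmetric form $\Delta(v,v')=\mathbb E\langle v,(H_n^+-I)v'\rangle_{\mathcal A}$ on $\mathcal V$. By (6.7), $0\le\Delta(v,v)=\mathbb Eq_n(w)\le C\delta\|v\|_{\mathcal A}^2$. Then (6.6) and Cauchy–Schwarz give, for $v\in\mathcal V$,

$$|\mathbb E\langle v,Rem\rangle_{\mathcal A}|=|\Delta(v,P_\lambda m_0)|\le C\delta\|v\|_{\mathcal A}\|P_\lambda m_0\|_{\mathcal A}.$$

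*Step 3: aggregation.* By (6.4), the functional $m\mapsto\langle g,f\rangle_{\mathcal C}$ is represented by some $v_g\in\mathcal V$ with $\|v_g\|_{\mathcal A}\le C\|g\|_{\mathcal C}$. The local remainders for $f$ are i.i.d., and their average is $Rem_f$. Step 2 and Lemma 6.1(a) therefore give (3.1).

Next put $g_\ell=\phi_\ell/(1+\lambda/\mu_\ell)$. Then $\langle f,\phi_\ell\rangle_{L_2}=\langle g_\ell,f\rangle_{\mathcal C}$ and $\sum_\ell\|g_\ell\|_{\mathcal C}^2=d$. Summing over $\ell$ gives

$$\mathbb E\|Rem_f-\mathbb E\,Rem_f\|_{L_2}^2\le\frac{C\eta d}N,\qquad\mathbb E\|N_U\|_{L_2}^2=\sum_\ell\mathbb E\,v_{g_\ell}(U)^2\le Cd.$$

Since $\delta\le1/C_0$ and $\lambda d_\infty\le c_K$, the bound (3.2) follows. □

6.4. *Proofs of Theorem 3.3 and Corollary 3.4.* Let $T_n=n^{-1}\sum_iK_{Z_i}\otimes K_{Z_i}$ in one sub-population. Define $Q_n$ on $\mathcal H$ by $\langle f,Q_nf\rangle_{\mathcal H}=\min_\beta\|f+X^T\beta\|_n^2$. Profiling out $\beta$ shows that

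$$\mathbb E\bar f-f_0=-\Gamma f_0,\qquad\Gamma=\lambda\,\mathbb E(Q_n+\lambda)^{-1},\qquad0\preceq Q_n\preceq T_n. \tag{6.8}$$

*Part (i).* Suppose that $\mu_{2n}>0$. Since $Q_n$ has rank at most $n$, the operator $I-\Gamma$ is nonnegative with trace at most $n$. Hence $\langle e_\ell,\Gamma e_\ell\rangle_{\mathcal H}\ge1/2$ for some $\ell\le2n$. For $f_0=e_\ell$, the squared bias is at least $\mu_{2n}/4$. This is an analogue of the lower bound of Novak (1992) for randomized approximation.

For the term $r_N$, fix $k$ with $\mu_k>0$. Set all $\beta_0^{(j)}=0$, and let $f_0=(\mu_k/k)^{1/2}\sum_{\ell\le k}\pm\phi_\ell$ with independent random signs, so that $\|f_0\|_{\mathcal H}\le1$. Let $\Phi$ be the $N\times k$ matrix $(\phi_\ell(Z_i))$. Given the design, any estimator that is linear in the responses has average risk at least

$$\operatorname{tr}\big\{(k/\mu_k)I+\sigma^{-2}\Phi^T\Phi\big\}^{-1}.$$

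Since $\mathbb E\Phi^T\Phi=NI$, Jensen's inequality bounds the expectation of this trace below by $k/(k/\mu_k+N/\sigma^2)\ge c\min\{\mu_k,k/N\}$.

*Part (ii).* Let $k(t)=\#\{\ell:\mu_\ell\ge t\}$. For $t\le\mu_1$, Assumption 3.3 gives

$$k(t)/2\le d(t)\le k(t)+c_\mu\{k(t)+1\}\le Ck(t).$$

For $t>\mu_1$ it gives $d(t)\le c_\mu\mu_1/t$. It follows that, for $\lambda\le\mu_1$,

$$D(\lambda)\asymp D_*(\lambda):=\max_{k:\,\mu_k\ge\lambda}k\{1+\log(\mu_k/\lambda)\}. \tag{6.9}$$

Indeed, a term of $D(\lambda)$ with $2^j\lambda\le\mu_1$ is bounded by a multiple of the term $k=k(2^j\lambda)$ of $D_*(\lambda)$. The other terms are bounded by a multiple of the term $k=1$. Conversely, given $k$, take $j=\lfloor\log_2(\mu_k/\lambda)\rfloor$.

By the definition of $\rho_n$, the inequality $\lambda\ge e\rho_n(a)$ implies $D_*(\lambda)\le an$. Take $\lambda=\max\{2r_N,e\rho_n(a)\}$ with $a$ a small constant.

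If $\lambda\le\mu_1$, then $n\ge C_0D(\lambda)$ by (6.9). Also $\mu_{k(\lambda)}>r_N$, which forces $k(\lambda)/N\le r_N$. Thus (3.2) gives $\mathcal R(\lambda)\le C\lambda$.

If $\lambda>\mu_1$, then conditionally on the design the bias has $\mathcal H$-norm at most one. The noise term has expected squared $\mathcal H$-norm at most $\sigma^2c_K/(N\lambda^2)$. So again $\mathcal R(\lambda)\le C\le C\lambda$.

*Part (iii).* We use a coupon-collector obstruction. Let $Z$ be uniform on $[0,2)$, and let $\phi_\ell=\sqrt2\,w_\ell1_{[0,1)}$, where $w_1,w_2,\dots$ are the Walsh functions in Paley order. The first $2^j$ of them span the functions that are constant on dyadic intervals of length $2^{-j}$. Take $K=\sum_\ell\mu_\ell\phi_\ell\otimes\phi_\ell$.

Given $k$ with $\mu_k>0$, choose a power of two $k'\in(k/2,k]$. Let $f_0$ be the multiple of $1_{[0,1/k')}$ with $\|f_0\|_{\mathcal H}=1$. With probability $(1-1/(2k'))^n\ge2^{-n/k'}$, no $Z_i$ falls in its support, and then $Q_nf_0=0$. Since $(Q_n+\lambda)^{-1}$ is always nonnegative, $\langle f_0,\Gamma f_0\rangle_{\mathcal H}\ge2^{-n/k'}$. As $f_0$ lies in the span of $\phi_1,\dots,\phi_{k'}$, we obtain

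$$\|\Gamma f_0\|_{L_2}^2\ge\mu_{k'}4^{-n/k'}\ge\mu_ke^{-3n/k}.$$

Together with (i), this proves (iii).

*The corollary.* The formula for $s^*$ is (6.9). Sufficiency follows from (3.2) with $\lambda=2r_N$, as in part (ii).

For necessity, suppose that $\inf_\lambda\mathcal R(\lambda)=O(r_N)$ along a subsequence. By (iii), $e\rho_n(3)\le Mr_N$ for some fixed $M\ge1$, so $D_*(Mr_N)\le3n$. Then (6.9) and (2.1) give $D(r_N)=O(n)$. That is, $s=O(s^*)$ along the subsequence. □

6.5. *Proof of Theorem 3.5.* Theorem 3.2 applies to $\widehat f_{or}$, with $p=0$ and a single sample of size $N$. Let $Rem_{or}$ be the resulting remainder. By (2.3),

$$\bar f-\widehat f_{or}=-A^T\Theta+Rem_f-Rem_{or},\qquad\Theta=\frac1N\sum_{i=1}^NL_{U_i}\varepsilon_i-L_\lambda f_0.$$

Lemma 6.1 gives $\mathbb E\|\Theta\|_2^2\le C\{1/N+\lambda\zeta(\lambda)^2\}$. Step 3 of Section 6.3 then yields

$$\mathbb E\|\bar f-\widehat f_{or}\|_{L_2}^2\le C\Big\{\frac{1+\eta d}N+(\zeta(\lambda)^2+\delta^2)\lambda\Big\}.$$

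Taking $g=\widetilde K_z$ in (3.1) yields

$$\mathbb E|\bar f(z)-\widehat f_{or}(z)|^2\le C\|A(z)\|_2^2\Big\{\frac1N+\lambda\zeta(\lambda)^2\Big\}+Cd_\infty\Big\{\frac\eta N+\delta^2\lambda\Big\}.$$

The hypotheses and Lemma 6.1 give $\delta,\eta,\zeta(\lambda)\to0$, $d\to\infty$ and $\sup_z\|A(z)\|_2^2=o(d)$. Both claims follow. □

6.6. *Proof of Theorem 3.6.* By Theorem 3.2, $\sqrt n\,Rem_\beta^{(j)}=o_P(1)$. The variable $\sqrt{N/d}\,Rem_f(z_0)$ has variance $O(\eta)=o(1)$, and its mean tends to zero by (3.3). It remains to treat $\sum_{i=1}^N\omega_i\varepsilon_i$, where

$$\omega_i=\big(n^{-1/2}L_{U_i}1\{i\in S_j\},\ (Nd)^{-1/2}N_{U_i}(z_0)\big).$$

By Lemma 6.1(c), $\max_i\|\omega_i\|_2\le C\sqrt{d/n}\to0$. By Lemma 6.1(c) and (d), in mean square,

$$L_U=\Omega^{-1}(X-B)+o(1),\qquad d^{-1/2}N_U(z_0)=d^{-1/2}\widetilde K_{z_0}(Z)+o(1).$$

Since $X-B$ is orthogonal to $\mathcal H$, it follows that $\sum_i\mathbb E[\omega_i\omega_i^T]\to\operatorname{diag}(\Omega^{-1},\sigma_{z_0}^2)$. The weights are uniformly small and independent of the errors, so Lindeberg's condition holds. □

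6.7. *Proof of Theorem 3.7.* The hypotheses imply $n\to\infty$, $\lambda d_\infty\to0$ and $\eta/s\to0$. Put

$$\bar e=\frac1n\sum_{i\in S_j}X_i\varepsilon_i,\qquad h=\frac1s\sum_{k\ne j}(\widehat f^{(k)}-f_0).$$

The normal equations for $\check\beta^{(j)}$ and $\widehat\beta^{(j)}$ give

$$\widehat\Sigma(\check\beta^{(j)}-\beta_0^{(j)})=\bar e-\frac1s\big\{\bar e-\widehat\Sigma(\widehat\beta^{(j)}-\beta_0^{(j)})\big\}-\frac1n\sum_{i\in S_j}X_ih(Z_i).$$

The function $h$ is independent of the $j$th sample, and $\mathbb E\|h\|_{L_2}^2\to0$ by (3.2). The last average is therefore $\langle A,h\rangle_{\mathcal C}+o_P(n^{-1/2})$.

Apply (3.1) to the other $s-1$ sub-populations, with $g$ running over the coordinates of $A$. Using (2.2), we get

$$\langle A,h\rangle_{\mathcal C}=\frac1N\sum_{i\notin S_j}(X_i-\Sigma L_{U_i})\varepsilon_i+O(\|L_\lambda f_0\|_2)+O_P\big(\sqrt{\eta/N}+\delta\sqrt\lambda\big).$$

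The error terms are $o_P(n^{-1/2})$, because $n\eta/N=\eta/s$ and $n\delta^2\lambda=\delta\lambda d_\infty$.

Now insert the expansion of $\widehat\beta^{(j)}$, and use Lemma 6.1(c) and $\widehat\Sigma\to\Sigma$ in probability. With $V_i=\Omega^{-1}(X_i-B(Z_i))-\Sigma^{-1}X_i$, this gives

$$\check\beta^{(j)}-\beta_0^{(j)}=\frac1n\sum_{i\in S_j}\Sigma^{-1}X_i\varepsilon_i+\frac1N\sum_{i=1}^NV_i\varepsilon_i+o_P(n^{-1/2}).$$

Since $\mathbb E[V_iX_i^T]=0$ and $\mathbb E[V_iV_i^T]=\Omega^{-1}-\Sigma^{-1}$, the central limit theorem completes the proof. □

6.8. *Proof of Theorem 4.1.* Here $r_N\asymp N^{-2\nu/(2\nu+1)}$, and $\rho_n(a)\asymp\mu_{2n}\asymp n^{-2\nu}$ for each fixed $a>0$. Thus (i) follows from Theorem 3.3.

In both (ii) and (iii), the condition on $s$ says that $n/d\to\infty$. Since $D(\lambda)\asymp d$, sufficiency follows from Theorem 3.5. For necessity we need a lower bound on the inversion bias.

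Put $y=(T+\lambda)^{-1/2}K_Z$, so that $\|y\|_{\mathcal H}^2\le d_\infty$. Let $\bar T=\mathbb E[y\otimes y]\preceq I$ and $\Xi=n^{-1}\sum_i(y_i\otimes y_i-\bar T)$. Then

$$I+\Xi=(T+\lambda)^{-1/2}(T_n+\lambda)(T+\lambda)^{-1/2}.$$

For every real $t$ we have $(I+\Xi)^{-1}\succeq2tI-t^2(I+\Xi)$. Hence

$$(I+\Xi)^{-1}-I+\Xi=\Xi(I+\Xi)^{-1}\Xi\succeq(2t-t^2)\Xi^2-t^2\Xi^3.$$

The summands of $\Xi$ are independent and centered, and $y\otimes y-\bar T\preceq d_\infty I$. Therefore

$$\mathbb E\Xi^3=n^{-2}\,\mathbb E(y\otimes y-\bar T)^3\preceq\delta\,\mathbb E\Xi^2.$$

Choosing $t=1/(1+\delta)$ gives, for any kernel and any $n$,

$$\mathbb E(I+\Xi)^{-1}-I\succeq\frac{\mathbb E[\|y\|_{\mathcal H}^2\,y\otimes y]-\bar T^2}{n+d_\infty}. \tag{6.10}$$

Suppose now that $n=O(d)$ along a subsequence. In both cases $d\to\infty$ and $d/N\to0$. Let $F=\{\ell:d<\ell\le2d\}$, so that $|F|\asymp d$ and $\mu_\ell\asymp\lambda$ for $\ell\in F$. By Jensen's inequality,

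$$\sum_{\ell\in F}\mathbb E\big[\|y\|_{\mathcal H}^2\langle y,e_\ell\rangle_{\mathcal H}^2\big]\ge\Big(\sum_{\ell\in F}\frac{\mu_\ell}{\mu_\ell+\lambda}\Big)^2\ge cd^2.$$

By (6.8), $\mathbb E(\widehat f_{or}-\bar f)=\lambda Mf_0$, where

$$M=\mathbb E(Q_n+\lambda)^{-1}-\mathbb E(T_N+\lambda)^{-1}\succeq\mathbb E(T_n+\lambda)^{-1}-\mathbb E(T_N+\lambda)^{-1}.$$

Apply (6.10) to the first term on the right and Lemma 3.1 to the second. For large $N$ along the subsequence,

$$\frac1{|F|}\sum_{\ell\in F}(\mu_\ell+\lambda)\langle e_\ell,Me_\ell\rangle_{\mathcal H}\ge\frac{cd-1}{n+d_\infty}-\frac{8d_\infty}N\ge c'>0.$$

Since $\|Me_\ell\|_{L_2}^2\ge\mu_\ell\langle e_\ell,Me_\ell\rangle_{\mathcal H}^2$, Cauchy–Schwarz gives

$$\sum_{\ell\in F}\|\lambda Me_\ell\|_{L_2}^2\gtrsim\lambda d.$$

Some $f_0=e_\ell$ therefore has $\|\mathbb E(\bar f-\widehat f_{or})\|_{L_2}^2\gtrsim\lambda$, which proves necessity in (ii).

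Finally,

$$\sup_{\|f_0\|_{\mathcal H}\le1}|\lambda Mf_0(z)|^2=\sum_\ell|\lambda Me_\ell(z)|^2.$$

The integral of the right side against $\mathbb P_Z$ is at least of order $\lambda d$. When $\lambda\asymp1/N$, this proves necessity in (iii). □

**References.**

Birman, M. S. and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* **73**.

Dereziński, M., Liao, Z., Dobriban, E. and Mahoney, M. W. (2021). Sparse sketches with small inversion bias. arXiv:2011.10695.

Krieg, D. (2019). Optimal Monte Carlo methods for $L^2$-approximation. *Constr. Approx.* **49**. arXiv:1705.04567.

Lian, H., Zhao, K. and Lv, S. (2019). Projected spline estimation of the nonparametric function in high-dimensional partially linear models for massive data. *Ann. Statist.* **47** 2922–2949.

Lin, J. and Cevher, V. (2020). Optimal convergence for distributed learning with stochastic gradient methods and spectral algorithms. *J. Mach. Learn. Res.* **21**. arXiv:1801.07226.

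Liu, M., Shang, Z. and Cheng, G. (2018). How many machines can we use in parallel computing for kernel ridge regression? arXiv:1805.09948.

Mourtada, J. and Rosasco, L. (2022). An elementary analysis of ridge regression with random design. arXiv:2203.08564.

Novak, E. (1992). Optimal linear randomized methods for linear operators in Hilbert spaces. *J. Complexity* **8**.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In *Probability and Statistics: Essays in Honor of David A. Freedman*. IMS.

Shang, Z. and Cheng, G. (2017). Computational limits of a distributed algorithm for smoothing spline. *J. Mach. Learn. Res.* **18**. arXiv:1512.09226.

Wang, B., Fang, Y., Lian, H. and Liang, H. (2017). Additive partially linear models for massive heterogeneous data. arXiv:1701.03772.

Wasilkowski, G. W. and Woźniakowski, H. (2007). The power of standard information for multivariate approximation in the randomized setting. *Math. Comp.* **76**.

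Zhang, Y., Duchi, J. C. and Wainwright, M. J. (2015). Divide and conquer kernel ridge regression: A distributed algorithm with minimax optimal rates. *J. Mach. Learn. Res.* **16**. arXiv:1305.5029.

Zhao, T., Cheng, G. and Liu, H. (2016). A partially linear framework for massive heterogeneous data. *Ann. Statist.* **44**. arXiv:1410.8570.
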